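\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PS}{{P\!\varSigma}}
\newcommand{\OPS}{{OP\!\varSigma}}
\DeclareMathOperator{\tc}{{\sf TC}}
\DeclareMathOperator{\zcl}{{\sf zcl}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

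\title[Topological complexity of basis-conjugating groups]{Topological complexity of basis-conjugating automorphism groups of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine every sequential topological complexity of the basis-conjugating automorphism group of an arbitrary right-angled Artin group, relative to an arbitrary family of special subgroups. The answer is always the cohomological lower bound. We also prove Yuzvinsky's conjecture that this bound is attained by the complement of every complex hyperplane arrangement.
\end{abstract}


\maketitle

\section{Introduction} \label{sec:intro}

Suppose that the states of a machine form a path-connected space $X$, and that the machine must visit $r\ge 2$ prescribed states in order. A rule which selects its motion can rarely be continuous on all of $X^r$, and one asks how many continuous rules are needed. The \emph{$r$-th topological complexity} $\tc_r(X)$ is the least number of open sets covering $X^r$ over each of which the fibration $X^{[0,1]}\to X^r$, evaluation at $r$ equally spaced times, has a section. A section over $U\subseteq X^r$ exists exactly when the $r$ projections $\pr_s\colon U\to X$ are homotopic to one another. The invariant $\tc=\tc_2$ is due to Farber \cite{fa1}, and the general case to Rudyak \cite{ru}. We use the unreduced convention, so that $\tc_r(\text{point})=1$.

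These numbers depend only on homotopy type, so a group $G$ has invariants $\tc_r(G)=\tc_r(K(G,1))$. Farber \cite[\S31]{fa2} asked for an algebraic description of $\tc(G)$. Answers are known for pure braid groups \cite{fy}, for right-angled Artin groups \cite{cp1,ggy}, and for torsion-free hyperbolic groups \cite{dr}, among others.

The work closest to this note is that of Cohen and Pruidze \cite{cp2}. Let $\PS_n$ be the group of automorphisms of $F_n=\langle x_1,\dots,x_n\rangle$ which take each $x_i$ to a conjugate. It is generated by the elements $\alpha_{i,j}$ which conjugate $x_i$ by $x_j$ and fix the rest of the basis. Those with $i<j$ generate the upper triangular McCool group $\PS_n^+$. Cohen and Pruidze proved that
\[
\tc(\PS_n)=2n-1\quad\text{and}\quad\tc(\PS_n^+)=2n-2,
\]
and Cohen \cite{co} extended the second formula to a large class of almost-direct products of free groups. In these results the upper bound comes from dimension, once a central free abelian factor has been split off.

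Here we replace $F_n$ by the right-angled Artin group $A_\Gamma$ of any finite simple graph $\Gamma$. For a set $\Delta$ of vertices, let $A_\Delta$ be the subgroup which it generates. Given a family $\cG$ of nonempty sets of vertices, let $\PS(\Gamma,\cG)$ be the group of automorphisms of $A_\Gamma$ which take each vertex, and each $A_\Delta$ with $\Delta\in\cG$, to a conjugate of itself. Let $\OPS(\Gamma,\cG)$ be its image in $\Out(A_\Gamma)$. We omit $\cG$ when it is empty. This class contains $\PS_n$ and $\PS_n^+$ (Proposition \ref{prop:aut}), and also every right-angled Artin group \cite{wi}.

For an abelian subgroup $A$ of a finitely generated group $G$, let $\bar A$ be the subspace of $H_1(G;\R)$ spanned by its image. Put
\[
a_r(G)=\max\Bigl\{\sum_{s=1}^r\dim\bar A_s-\dim\bigcap_{s=1}^r\bar A_s \Bigm| A_1,\dots,A_r\le G\ \text{abelian}\Bigr\}.
\]
Thus $a_2(G)$ is the largest value of $\dim(\bar A_1+\bar A_2)$. Let $\zcl_r(X)$ be the length of the longest nonzero product in the kernel of the diagonal homomorphism $H^*(X^r;\Q)\to H^*(X;\Q)$, and write $\zcl_r(G)=\zcl_r(K(G,1))$. Our main result answers Farber's question for all of the above groups.

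\begin{theo}
Let $G=\PS(\Gamma,\cG)$ or $G=\OPS(\Gamma,\cG)$, with $\Gamma$ and $\cG$ arbitrary. Then for every $r\ge2$,
\[
\tc_r(G)=1+\zcl_r(G)=1+a_r(G).
\]
\end{theo}

Theorem \ref{thm:main} also expresses this number as a maximum over a finite set read off from $\Gamma$ and $\cG$. For example, if $A_\Gamma=\Z^{d_1}*\dots*\Z^{d_n}$ with $n\ge2$ and $d_1\ge\dots\ge d_n\ge1$, then
\begin{equation} \label{eq:freeprod}
\tc_r(\PS(\Gamma))=(n-1)\bigl((r-1)d_1+d_2\bigr)+1.
\end{equation}

The standard estimates for a connected CW-complex $X$ are
\begin{equation} \label{eq:bounds}
1+\zcl_r(X)\le\tc_r(X)\le r\dim X+1,
\end{equation}
see \cite{sc,bgrt}. The group in \eqref{eq:freeprod} has trivial center and dimension $(n-1)d_1$, so the dimension bound is off by $(n-1)(d_1-d_2)$. The main task is therefore to find a better upper bound. We model $K(G,1)$ by a union of subtori of a torus, and construct optimal motion planners on the union of any finite family of subtori closed under intersection (Theorem \ref{thm:tori}). For coordinate subtori this was done by Cohen and Pruidze \cite{cp1} when $r=2$, and by Gonz\'alez, Guti\'errez, and Yuzvinsky \cite{ggy} for all $r$.

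The principle behind the construction is that the number of rules is governed by the dimension of the set of differences of points, rather than by that of $X^r$. A multiplicative form of this principle proves Yuzvinsky's conjecture \cite{yu1,yu2}, discussed in \cite[\S5]{cp2}, that $\tc_r(M)=1+\zcl_r(M)$ for the complement $M$ of any complex hyperplane arrangement (Theorem \ref{thm:arr}).

Section \ref{sec:groups} constructs the Eilenberg-Mac\,Lane spaces, using a contractibility theorem of Ardaiz Gal\'e and Mart\'inez P\'erez \cite{am}. Section \ref{sec:zero} gives the lower bound. In Section \ref{sec:tc} we prove the main theorem and work out examples. We also show there that the theorem does not extend to all subgroups generated by some of the $\alpha_{i,j}$. Section \ref{sec:arr} treats arrangements.

\section{Relative basis-conjugating automorphism groups} \label{sec:groups}

We identify a nonempty finite simple graph $\Gamma$ with its vertex set. The group $A_\Gamma$ is generated by the vertices, subject to the relations that adjacent vertices commute. The star $\st(v)$ consists of $v$ and its neighbors. For $\Delta\subseteq\Gamma$, let $\Delta^\perp$ be the set of vertices outside $\Delta$ which are adjacent to every vertex of $\Delta$. The centralizer of $v$ is $A_{\st(v)}$, and the normalizer of $A_\Delta$ is $A_{\Delta\cup\Delta^\perp}$, see \cite[\S2]{ccv}.

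Following Day and Wade \cite{dw}, consider the equivalence relation on $\Gamma\setminus\st(v)$ generated by declaring two vertices equivalent if they are adjacent, or if they lie in a common $\Delta\in\cG$ with $v\notin\Delta$. Call its classes the \emph{$\cG$-components of $v$}. For a union $P$ of these, the \emph{partial conjugation} $\alpha_{P,v}$ sends $w\in P$ to $vwv^{-1}$ and fixes the other vertices. It belongs to $\PS(\Gamma,\cG)$: for $\Delta\in\cG$, it preserves $A_\Delta$ if $v\in\Delta$, and otherwise acts on $A_\Delta$ trivially or as conjugation by $v$. Laurence \cite{la} proved that, when $\cG=\emptyset$, the partial conjugations generate $\PS(\Gamma)$.

\begin{definition}
A \emph{vertex type} $\tau$ for $(\Gamma,\cG)$ assigns to each vertex $v$ a partition $\tau_v$ of $\Gamma\setminus\st(v)$ into unions of $\cG$-components, subject to the following condition. If $u$ and $v$ are distinct and not adjacent, then each block of $\tau_u$ not containing $v$ is disjoint from each block of $\tau_v$ not containing $u$.

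The \emph{rank} of $\tau$ is $\rk\tau=\sum(|\tau_v|-1)$, summed over the $v$ with $\st(v)\ne\Gamma$. The subgroup $H_\tau\le\OPS(\Gamma,\cG)$ is generated by the classes of the $\alpha_{P,v}$ with $v\in\Gamma$ and $P\in\tau_v$.
\end{definition}

Write $\sigma\le\tau$ if each $\tau_v$ refines $\sigma_v$. Merging blocks preserves the condition in the definition. So two vertex types have a meet $\sigma\wedge\tau$, given by the finest common coarsenings of their partitions.

The next theorem extends work of McCullough and Miller \cite{mm}. It is \cite[Thms.~A and B]{am}, in the formulation by cosets recorded in \cite[\S2]{ar}.

\begin{thm}[\cite{am}] \label{thm:am}
Let $\cG=\emptyset$. The groups $H_\tau$ are free abelian, and the poset of all cosets $gH_\tau$ in $\OPS(\Gamma)$ has contractible order complex.
\end{thm}

The relative groups reduce to this case by a variant of the coning constructions of \cite{dw} and \cite{wi}.

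\begin{prop} \label{prop:cone}
The group $\OPS(\Gamma,\cG)$ is generated by the classes of the $\alpha_{P,v}$. There are a graph $\hat\Gamma$, an isomorphism $\OPS(\Gamma,\cG)\cong\OPS(\hat\Gamma)$, and a rank-preserving isomorphism of the posets of vertex types, under which the subgroups $H_\tau$ correspond.
\end{prop}

\begin{proof}
Write $\cG=\{\Delta_1,\dots,\Delta_m\}$, and suppose first that every $\Delta_i^\perp$ is empty. Form $\hat\Gamma$ by adding vertices $p_i,q_i$ for $1\le i\le m$. Join $p_i$ to the vertices of $\Delta_i$, and join $q_i$ to every other vertex of $\hat\Gamma$ except $p_i$.

The complement of $\st(q_i)$ is $\{p_i\}$. The complement of $\st(p_i)$ is connected, since it contains $q_i$. So partial conjugations by the new vertices are inner. For $v\in\Gamma$, the complement of the star gains the vertices $p_i$ with $v\notin\Delta_i$. Within this complement, such a $p_i$ is adjacent precisely to the set $\Delta_i\setminus\st(v)$, which is nonempty. Hence intersection with $\Gamma$ gives a bijection $\hat P\mapsto P$ from unions of connected components of $\hat\Gamma\setminus\st(v)$ to unions of $\cG$-components of $v$.

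Given $\phi\in\PS(\Gamma,\cG)$, choose $g_i\in A_\Gamma$ with $\phi(A_{\Delta_i})=g_iA_{\Delta_i}g_i^{-1}$, and extend $\phi$ by
\[
\hat\phi(p_i)=g_ip_ig_i^{-1},\qquad\hat\phi(q_i)=q_i.
\]
This respects the relations of $A_{\hat\Gamma}$. It does not depend on the choice of $g_i$, because $A_{\Delta_i}$ is its own normalizer in $A_\Gamma$ and commutes with $p_i$. It follows that $\phi\mapsto\hat\phi$ is a homomorphism to $\PS(\hat\Gamma)$. If $\phi$ is inner, so is $\hat\phi$, and the converse follows from the retraction $A_{\hat\Gamma}\to A_\Gamma$. We obtain an injection $\OPS(\Gamma,\cG)\to\OPS(\hat\Gamma)$ taking $\alpha_{P,v}$ to $\alpha_{\hat P,v}$. By Laurence's theorem, it is onto and the $\alpha_{P,v}$ generate.

To match the vertex types, let $u,v\in\Gamma$ be distinct and not adjacent. Let $P\not\ni v$ and $Q\not\ni u$ be unions of $\cG$-components of $u$ and $v$ respectively. We must check that $p_i\in\hat P\cap\hat Q$ forces $P\cap Q\neq\emptyset$. Take $w\in\Delta_i\setminus\st(u)\subseteq P$. If $w$ were in $\st(v)$, then $v$ would lie in $P$. So $w\in\Delta_i\setminus\st(v)\subseteq Q$, as required.

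In general, let $\cG'=\{\Delta\cup\Delta^\perp\mid\Delta\in\cG\}$, a family of the kind just treated. The $\cG'$-components of a vertex $v$ are its $\cG$-components. Indeed, if $v\in\Delta\cup\Delta^\perp$, then neither $\Delta$ nor $\Delta\cup\Delta^\perp$ identifies any vertices. Otherwise $\Delta\setminus\st(v)$ is nonempty, and its vertices are already adjacent to all of $\Delta^\perp$. Taking normalizers gives $\OPS(\Gamma,\cG)\le\OPS(\Gamma,\cG')$. The generators $\alpha_{P,v}$ of the second group lie in the first, so the two are equal.
\end{proof}

For a preorder $\preceq$ on $\{1,\dots,n\}$, let $\PS_\preceq\le\PS_n$ be generated by the $\alpha_{i,j}$ with $i\preceq j$ and $i\ne j$. Both $\PS_n$ and $\PS_n^+$ have this form.

\begin{prop} \label{prop:aut}
If $x_0$ is a new isolated vertex, then
\[
\PS(\Gamma,\cG)\cong\OPS(\Gamma\sqcup\{x_0\},\cG\cup\{\Gamma\}).
\]
Each group $\PS_\preceq$ is also isomorphic to some $\OPS(\Gamma,\cG)$.
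\end{prop}

\begin{proof}
Extend an automorphism of $A_\Gamma$ by fixing $x_0$, and take its outer class. This is injective, since an inner automorphism fixing $x_0$ is conjugation by a power of $x_0$, and this preserves $A_\Gamma$ only if it is trivial. For the enlarged family, $x_0$ has a single component, while the components of $v\in\Gamma$ are the old ones and $\{x_0\}$. The product of the $\alpha_{P,v}$ over all components $P$ of $v$ is inner. So by Proposition \ref{prop:cone} the target is generated by the $\alpha_{P,v}$ with $v\in\Gamma$ and $x_0\notin P$, and these are in the image.

For $\PS_\preceq$, take the edgeless graph on $x_0,\dots,x_n$. Let the family consist of $\{x_1,\dots,x_n\}$ and the sets $\{x_0\}\cup\{x_l\mid i\preceq l\}$ for $1\le i\le n$. By transitivity, the components of $x_j$ for $j\ge1$ are the singletons $\{x_i\}$ with $i\preceq j$ and $i\neq j$, together with one component containing $x_0$. The same argument applies.
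\end{proof}

By the vertex types of $\PS(\Gamma,\cG)$ or $\PS_\preceq$ we mean those supplied by this proposition.

Let $E=\bigoplus_v\bigl(\R^{\Gamma\setminus\st(v)}/\text{constants}\bigr)$, and let $\Lambda\subset E$ be the lattice of classes of integer-valued functions. A point of the torus $E/\Lambda$ is a family of functions $f_v\colon\Gamma\setminus\st(v)\to\R/\Z$, each taken modulo constants. Requiring each $f_v$ to be constant on the blocks of $\tau_v$ defines a subtorus $T_\tau$ of dimension $\rk\tau$, with Lie algebra $L_\tau\subseteq E$. Clearly
\begin{equation} \label{eq:meet}
T_\sigma\cap T_\tau=T_{\sigma\wedge\tau}.
\end{equation}
For $\PS_n$, the following model is essentially Griffin's moduli space of cactus products \cite{gr}.

\begin{prop} \label{prop:model}
The union of the tori $T_\tau$ is an Eilenberg-Mac\,Lane space for $G=\OPS(\Gamma,\cG)$.
\end{prop}

\begin{proof}
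Passing to $\hat\Gamma$ does not change this union, since the values of $f_v$ at the new vertices are determined by its other values. So we may assume $\cG=\emptyset$.

For $\phi\in\PS(\Gamma)$, write $\phi(w)=g_wwg_w^{-1}$. The element $g_w$ is unique up to $A_{\st(w)}$, so for $w\notin\st(v)$ the exponent sum $f_v(w)$ of $v$ in $g_w$ is well defined. Since $\PS(\Gamma)$ preserves exponent sums, $\phi\mapsto(f_v)$ induces a homomorphism $\theta\colon G\to\Lambda$. It sends $\alpha_{P,v}$ to the indicator function of $P$ in the summand indexed by $v$. The abelian group $H_\tau$ is still generated by the $\alpha_{P,v}$ after one block of each nonempty $\tau_v$ is discarded, and these generators map to a basis of $\Lambda\cap L_\tau$. Thus $\theta$ restricts to an isomorphism $H_\tau\to\Lambda\cap L_\tau$. In particular, $H_\sigma\le H_\tau$ if and only if $\sigma\le\tau$.

The contractible complex $K$ of Theorem \ref{thm:am} is therefore $\hocolim_\tau G/H_\tau$, and
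\[
BG\simeq EG\times_GK=\hocolim_\tau EG/H_\tau.
\]
Let $G$ act on $E$ by translations through $\theta$, and choose an equivariant map $EG\to E$. This gives homotopy equivalences
\[
EG/H_\tau\longrightarrow E/(\Lambda\cap L_\tau)\longleftarrow T_\tau,
\]
natural in $\tau$. Hence $BG\simeq\hocolim_\tau T_\tau$. The $T_\tau$ are subcomplexes of a triangulation of $E/\Lambda$, and by \eqref{eq:meet} they are closed under intersection. By the projection lemma \cite{wzz}, their homotopy colimit is homotopy equivalent to their union.
\end{proof}

\section{Zero-divisors} \label{sec:zero}

The lower bound does not require a presentation of the cohomology ring. For elements of any abelian group, write
\[
\delta(x_1,\dots,x_r)=(x_2-x_1,\dots,x_r-x_1).
\]
For subspaces $L_1,\dots,L_r$ of a finite-dimensional vector space, put
\[
d(L_1,\dots,L_r)=\dim\delta(L_1\times\dots\times L_r)=\sum_s\dim L_s-\dim\bigcap_sL_s.
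\]
By the first expression, $d$ cannot decrease when the $L_s$ are enlarged, and cannot increase when they are replaced by their images under a linear map.

\begin{prop} \label{prop:lower}
Let $X$ be a finite connected complex, and let $g_s\colon T_s\to X$, $1\le s\le r$, be maps from tori. Let $L_s$ be the image of $H_1(T_s;\R)$ in $H_1(X;\R)$. Then $\zcl_r(X)\ge d(L_1,\dots,L_r)$. In particular, if $X$ is a $K(G,1)$, then $\zcl_r(G)\ge a_r(G)$.
\end{prop}

\begin{proof}
The classes $\pr_s^*u-\pr_1^*u$ with $u\in H^1(X;\Q)$ vanish on the diagonal. Over $\R$, they span the image of the transpose of $\delta\colon H_1(X;\R)^r\to H_1(X;\R)^{r-1}$. So their pullbacks to $T_1\times\dots\times T_r$ span a space of dimension $d=d(L_1,\dots,L_r)$. Choose $d$ of them with independent pullbacks. The cohomology of a torus is an exterior algebra, so their product is nonzero.

If $X$ is a $K(G,1)$ and $A\le G$ is abelian, choose a homomorphism $\Z^m\to A$ whose image spans $\bar A$. It is induced by a map from a torus to $X$, and the last assertion follows.
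\end{proof}

\section{Topological complexity} \label{sec:tc}

On a torus, one plans a motion from $x_1$ to $x_2$ by lifting $x_2-x_1$ to the Lie algebra. To remain in a union of subtori, the lift must lie in a subspace which varies with $x_1$ and $x_2$. The next lemma counts the open sets needed for this. The staggered cuts in its last step are a familiar device in dimension theory, compare \cite{os}. We write $\exp$ for the projection from a vector space to its quotient by a lattice.

\begin{lem} \label{lem:lift}
Let $Y$ be a metric space and $f\colon Y\to\R^m/\Z^m$ a continuous map. Let $y\mapsto V(y)$ take finitely many values, each a rational subspace of $\R^m$ of dimension at most $k$. Assume, for each $y$, that $f(y)\in\exp V(y)$, and that $V(y)\subseteq V(y')$ for all $y'$ near $y$. Then $Y$ is covered by $k+1$ open sets, each of which admits a continuous map $\lambda$ to $\R^m$ with
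\[
\exp\lambda(y)=f(y)\quad\text{and}\quad\lambda(y)\in V(y).
\]
\end{lem}

\begin{proof}
Call an open set \emph{good} if it admits such a map. Open subsets of good sets are good, and so are unions of disjoint good sets. Below, $V$ and $V'$ range over the values of $V(y)$.

\emph{Step 1.} Choose $b_0,\dots,b_k\in\R^m$ whose coordinates $b_{i,l}$, together with $1$, are linearly independent over $\Q$. Consider the open cubes $B_i=\exp(b_i+(0,1)^m)$. If $\dim V=j$, then a point of $\exp V$ lies outside at most $j$ of them. Otherwise there would be $w\in V$ and $j+1$ values of $i$, each with an index $l(i)$ such that $w_{l(i)}\in b_{i,l(i)}+\Z$. The $j+1$ coordinate functions $w_{l(i)}$, which need not be distinct, satisfy a nontrivial rational linear relation on $V$. This contradicts the choice of the $b_i$.

By compactness, there is an $\varepsilon>0$ such that, for every $V$, each point within $\varepsilon$ of $\exp V$ lies outside at most $\dim V$ of the $B_i$. Since each $V$ is rational, we may also assume that distinct integer translates of $V$ are more than $2\varepsilon$ apart.

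\emph{Step 2.} Let $Y_V=\{y\mid V(y)=V\}$. If $V\ne V'$ have the same dimension, then $Y_V$ misses the closure of $Y_{V'}$. Let $O_V$ be the set of $y$ such that
\[
V\subseteq V(y),\qquad\dist(f(y),\exp V)<\varepsilon,\qquad\dist(y,Y_V)<\dist(y,Y_{V'}),
\]
where the last inequality is imposed for all $V'\neq V$ of the same dimension as $V$. Then $O_V$ is open and contains $Y_V$, and the sets $O_V$ with $\dim V=j$ are pairwise disjoint. Let $O_j$ be their union. The sets $O_0,\dots,O_k$ cover $Y$.

We claim that each $O_V\cap f^{-1}(B_i)$, and hence each $O_j\cap f^{-1}(B_i)$, is good. Let $w(y)$ be the lift of $f(y)$ to $b_i+(0,1)^m$. It is within $\varepsilon$ of exactly one translate $V+z$ with $z\in\Z^m$, and this translate is locally constant in $y$. Fix one representative $z$ for each translate, and put $\lambda(y)=w(y)-z$. This is a continuous lift of $f$. It lies in an integer translate of $V(y)$, and it is within $\varepsilon$ of $V\subseteq V(y)$. So it lies in $V(y)$.

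\emph{Step 3.} Take a partition of unity $\rho_0,\dots,\rho_k$ subordinate to $O_0,\dots,O_k$. Put $\mu_j=\rho_0+\dots+\rho_j$, so that $\mu_{-1}=0$ and $\mu_k=1$. Choose distinct $t_0,\dots,t_k\in(0,1)$, and define
\[
U_i=\{y\mid f(y)\in B_i\ \text{and}\ \mu_j(y)\ne t_i\ \text{for all}\ j\}.
\]
The set $U_i$ is the disjoint union, over $j$, of its open subsets on which $\mu_{j-1}<t_i<\mu_j$. The $j$-th of these lies in $O_j\cap f^{-1}(B_i)$, so $U_i$ is good.

Given $y$, let $j$ be least with $\rho_j(y)>0$. Since $y\in O_j$, we have $f(y)\notin B_i$ for at most $j$ values of $i$. Among the numbers $\mu_l(y)$, only $\mu_j(y),\dots,\mu_{k-1}(y)$ can lie in $(0,1)$, and they exclude at most $k-j$ further values of $i$. So $y$ lies in one of $U_0,\dots,U_k$.
\end{proof}

By a subtorus we always mean a closed connected subgroup. The space $X$ in the next theorem need not be aspherical.

\begin{thm} \label{thm:tori}
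Let $\cT$ be a finite nonempty family of subtori of a torus $T$, closed under intersection, and let $X$ be their union. Then for every $r\ge2$,
\[
\tc_r(X)=1+\zcl_r(X)=1+\max_{T_1,\dots,T_r\in\cT}\Bigl(\sum_s\dim T_s-\dim\bigcap_sT_s\Bigr).
\]
\end{thm}

\begin{proof}
Let $k$ be the maximum. The map $H_1(X;\R)\to H_1(T;\R)$ carries the image of $H_1(T_s;\R)$ onto the Lie algebra of $T_s$. So $\zcl_r(X)\ge k$ by Proposition \ref{prop:lower}. By \eqref{eq:bounds}, it remains to show that $\tc_r(X)\le k+1$.

For $p\in X$, let $T(p)$ be the smallest member of $\cT$ containing $p$, and let $L(p)$ be its Lie algebra. If $p'$ is near $p$, then every member of $\cT$ containing $p'$ contains $p$, and so $T(p)\subseteq T(p')$. Lemma \ref{lem:lift} therefore applies to $\delta\colon X^r\to T^{r-1}$ and the subspaces
\[
V(x)=\delta\bigl(L(x_1)\times\dots\times L(x_r)\bigr).
\]
Let $U$ be one of the resulting $k+1$ open sets, with its lift $\lambda$. For $x\in U$, the set
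\[
C(x)=\{v\in L(x_1)\times\dots\times L(x_r)\mid\delta(v)=\lambda(x)\}
\]
is nonempty and convex. We claim that there is a continuous choice $v(x)\in C(x)$.

By a partition of unity, it suffices to make such a choice near a given point $x$. Fix $v\in C(x)$. For $x'$ near $x$, write $x_s'=x_s+\exp e_s$, where $e=(e_1,\dots,e_r)$ is continuous in $x'$ and vanishes at $x$. Both $x_s$ and $x_s'$ lie in $T(x_s')$, and hence so does $\exp e_s$. Since $e_s$ is small and $\cT$ is finite, $e_s\in L(x_s')$. Also $\lambda(x')=\lambda(x)+\delta(e)$ near $x$, because both sides are continuous lifts of $\delta(x')$ and they agree at $x$. Thus $v+e\in C(x')$, which proves the claim.

Now put
\[
h_s(x,t)=x_s-\exp(tv_s(x)),\qquad 0\le t\le1.
\]
This point lies in $T(x_s)\subseteq X$, and $h_s(x,0)=x_s$. Since $x_s-x_1=\exp(v_s(x)-v_1(x))$, the point $h_s(x,1)$ does not depend on $s$. So the $r$ projections $U\to X$ are homotopic.
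\end{proof}

We can now prove the main theorem, together with its combinatorial form.

\begin{thm} \label{thm:main}
Let $G$ be any of the groups $\OPS(\Gamma,\cG)$, $\PS(\Gamma,\cG)$, or $\PS_\preceq$, and let $r\ge2$. Then $\tc_r(G)=1+\zcl_r(G)=1+a_r(G)$, and
\[
a_r(G)=\max\Bigl(\sum_{s=1}^r\rk\tau^s-\rk(\tau^1\wedge\dots\wedge\tau^r)\Bigr),
\]
where $\tau^1,\dots,\tau^r$ range over the vertex types of $G$.
\end{thm}

\begin{proof}
By Propositions \ref{prop:cone} and \ref{prop:aut}, we may take $G=\OPS(\Gamma)$. Let $k$ be the displayed maximum. Proposition \ref{prop:model}, equation \eqref{eq:meet}, and Theorem \ref{thm:tori} give $\tc_r(G)=1+\zcl_r(G)=1+k$. Proposition \ref{prop:lower} then gives $a_r(G)\le k$. The linear map $H_1(G;\R)\to E$ induced by $\theta$ carries $\bar H_\tau$ onto $L_\tau$, so $a_r(G)\ge k$.
\end{proof}

The block triangular groups, which include the two families of \cite{cp2}, are the simplest examples.

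\begin{cor} \label{cor:block}
Let $n\ge2$, and let $\preceq$ be a total preorder on $\{1,\dots,n\}$. Then $\tc_r(\PS_\preceq)=r(n-1)$ if there is only one greatest element, and $\tc_r(\PS_\preceq)=r(n-1)+1$ otherwise. In particular,
\[
\tc_r(\PS_n)=r(n-1)+1\quad\text{and}\quad\tc_r(\PS_n^+)=r(n-1).
\]
\end{cor}

\begin{proof}
We may assume $1\preceq\dots\preceq n$. Abelian subgroups have rank at most $\cd(\PS_n)=n-1$, see \cite{col}. The homomorphism $\theta$ shows that the $\alpha_{i,j}$ are independent in homology. Let $A=\langle\alpha_{i,n}\mid i<n\rangle\cong\Z^{n-1}$.

If $n\preceq n-1$, let $B=\langle\alpha_{i,n-1}\mid i\ne n-1\rangle\cong\Z^{n-1}$. Then $\bar A\cap\bar B=0$, and the tuple $(A,\dots,A,B)$ shows that $a_r=r(n-1)$.

Otherwise the group fixes $x_n$. So $c=\alpha_{1,n}\cdots\alpha_{n-1,n}$, which is conjugation by $x_n$, is central. In computing $a_r$ we may enlarge each abelian subgroup to contain $c$, whence $a_r\le r(n-1)-1$. Equality is attained by $(A,\dots,A,B)$ with $B=\langle c,\alpha_{i,n-1}\mid i<n-1\rangle$.
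\end{proof}

\begin{cor}
Formula \eqref{eq:freeprod} holds for $A_\Gamma=\Z^{d_1}*\dots*\Z^{d_n}$.
\end{cor}

\begin{proof}
Here $\Gamma$ is a disjoint union of cliques $K_1,\dots,K_n$. The components of $v\in K_i$ are $\{x_0\}$ and the $K_j$ with $j\ne i$. Given a vertex type $\tau$, replace the partitions $\tau_v$, $v\in K_i$, by their common refinement, for each $i$. A new block which misses $K_j$ lies in an old block which misses $K_j$, so the result is again a vertex type. By the monotonicity of $d$, we need only consider types which are constant on each clique. These are just the vertex types of $\PS_n$.

For such a type, $L_\tau=\bigoplus_i(L_{\tau,i})^{\oplus d_i}$, where $L_{\tau,i}\subseteq\R^{n-1}$ and $\sum_i\dim L_{\tau,i}\le n-1$. Given $r$ such types, put $e_i=d(L_{\tau^1,i},\dots,L_{\tau^r,i})$. Then $e_1\le(r-1)(n-1)$ and $\sum_ie_i\le r(n-1)$. Therefore
\[
d(L_{\tau^1},\dots,L_{\tau^r})=\sum_id_ie_i\le(n-1)\bigl((r-1)d_1+d_2\bigr).
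\]
Let $\sigma^i$ be the type which assigns the finest partition to the vertices of $K_i$, and the one-block partition to all other vertices. Then $(\sigma^1,\dots,\sigma^1,\sigma^2)$ attains the bound.
\end{proof}

Theorem \ref{thm:main} covers the subgroup generated by the $\alpha_{i,j}$ whenever the pairs $(i,j)$ come from a transitive relation. One might hope to remove this hypothesis, but the statement then becomes false.

\begin{prop} \label{prop:counter}
The subgroup $G=\langle\alpha_{1,3},\alpha_{2,3},\alpha_{3,4}\rangle$ of $\PS_4^+$ has $\tc(G)=5$, while $a_2(G)\le3$ and $\zcl_2(G)\le3$.
\end{prop}

\begin{proof}
For $i=1,2$, let $N_i\cong F_2$ be the group of automorphisms which conjugate $x_i$ by an element of $\langle x_3,x_4\rangle$ and fix the other generators. The element $c=\alpha_{1,4}\alpha_{2,4}\alpha_{3,4}$ is central in $\PS_4^+$, and $G\le N_1\times N_2\times\langle c\rangle$. Independence of the $\alpha_{i,j}$ in homology shows that $H_1(G;\Z)=\Z^3$ and that $G\cap\langle c\rangle=1$. So $G$ embeds in $F_2\times F_2$, and has a $2$-dimensional Eilenberg-Mac\,Lane complex. Thus $\tc(G)\le5$ and $a_2(G)\le3$. A nonzero product of four homogeneous zero-divisors would have all its factors in degree one. The zero-divisors of degree one form a space of dimension $3$, so $\zcl_2(G)\le3$.

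For $i=1,2$, let $\beta_i$ be the commutator of $\alpha_{i,3}$ and $\alpha_{3,4}^{}\alpha_{i,3}^{}\alpha_{3,4}^{-1}$. These two elements of $N_i$ conjugate $x_i$ by $x_3$ and by $x_4^{}x_3^{}x_4^{-1}$ respectively, so $\beta_i\neq1$. Thus $A=\langle\alpha_{1,3},\alpha_{2,3}\rangle$ and $B=\langle\beta_1,\beta_2\rangle$ are both isomorphic to $\Z^2$. The first injects into $H_1(G;\Z)$ and the second maps to zero, so $gAg^{-1}\cap B=1$ for all $g\in G$. For subgroups with this property, Grant, Lupton, and Oprea \cite[Thm.~1.1]{glo} proved that $\tc(G)\ge1+\cd(A\times B)$. Hence $\tc(G)\ge5$.
\end{proof}

We do not have a formula which covers all nontransitive relations.

\section{Hyperplane arrangements} \label{sec:arr}

Complements of complex hyperplane arrangements are the other class of spaces for which \cite[\S5]{cp2} specifically discusses the equality $\tc=1+\zcl_2$. Yuzvinsky conjectured this equality in \cite{yu1}, and its analogue for all $r$ in \cite{yu2}. Known cases include generic arrangements \cite{yu1,cp1,ggy}, as well as reflection arrangements and the other arrangements called large in \cite{yu2}. We prove the conjecture by replacing the differences of Section \ref{sec:tc} with ratios.

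Let $f_1,\dots,f_N$ be affine-linear functions defining distinct hyperplanes in $\C^\ell$, and let $M$ be the complement of these hyperplanes. Put $m=N(r-1)$, and define
\[
\kappa\colon M^r\to(\C^*)^m,\qquad\kappa(x)=\bigl(f_i(x_s)/f_i(x_1)\bigr)_{1\le i\le N,\ 2\le s\le r}.
\]

\begin{thm} \label{thm:arr}
Let $Z$ be the Zariski closure of $\kappa(M^r)$ in $(\C^*)^m$. Then
\[
\tc_r(M)=1+\zcl_r(M)=1+\dim_\C Z.
\]
In particular, $\tc_r(M)$ depends only on the intersection poset of the arrangement.
\end{thm}

Give complex varieties the classical topology. A sheaf on a variety is \emph{weakly constructible} if it is locally constant on each member of some finite partition into Zariski locally closed subsets, called strata. No finiteness is required of the stalks. We use the following form of Artin's vanishing theorem, see \cite[\S1]{no} or \cite[Thm.~10.3.8]{ks}.

\begin{thm}[Artin] \label{thm:artin}
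If $F$ is a weakly constructible sheaf of abelian groups on a complex affine variety $Z$, then $H^q(Z;F)=0$ for $q>\dim_\C Z$.
\end{thm}

Combining this with Schwarz's join construction \cite{sc} gives a substitute for Lemma \ref{lem:lift}.

\begin{lem} \label{lem:sheaf}
Let $Z$ be a complex affine variety of dimension $k\ge2$, and let $\cS$ be a weakly constructible sheaf of sets on $Z$ with nonempty stalks. Then $Z$ is covered by $k+1$ open sets, on each of which $\cS$ has a section.
\end{lem}

\begin{proof}
Choose a locally finite triangulation of $Z$ in which each stratum is a union of open simplices \cite{lo}. Recall that sheaves which are constant on open simplices correspond to functors $S$ on the face poset, compare \cite[\S8.1]{ks}. Here $S(\sigma)$ is the stalk at points of the open simplex $\sigma$, and for $\sigma\le\tau$ the map $S(\sigma)\to S(\tau)$ takes a germ to the nearby germs which it determines. The sheaf is locally constant on the strata exactly when this map is bijective for all $\sigma\le\tau$ in a common stratum. For a sheaf of abelian groups, cohomology is computed by the simplicial cochains whose value on $\sigma$ lies in $S(\sigma)$.

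Let $S$ be the functor corresponding to $\cS$, and let $J(\sigma)$ be the join of $k+1$ copies of the discrete set $S(\sigma)$. This simplicial complex is $(k-1)$-connected, and in particular simply connected. So for $n\ge2$ the groups $F_n(\sigma)=\pi_n(J(\sigma))$ form a functor, with no need for base points. It defines a sheaf $F_n$ which is locally constant on the strata. By Theorem \ref{thm:artin},
\begin{equation} \label{eq:vanish}
H^{n+1}(Z;F_n)=0\quad\text{for}\ n\ge k.
\end{equation}

We construct maps $g_\sigma\colon\bar\sigma\to J(\sigma)$ such that, for $\sigma\le\tau$, the restriction of $g_\tau$ to $\bar\sigma$ is $g_\sigma$ followed by $J(\sigma)\to J(\tau)$. Choose them arbitrarily on vertices, and suppose they are given on the $n$-skeleton. For each $(n+1)$-simplex $\tau$, they assemble to a map $\partial\tau\to J(\tau)$. If $n<k$, this map extends over $\bar\tau$. If $n\ge k$, it defines a class $o(\tau)\in F_n(\tau)$. Ordinary obstruction theory, applied within each closed $(n+2)$-simplex $\bar\rho$ with target $J(\rho)$, shows that $o$ is a cocycle. Altering the maps on the $n$-simplices, relative to their boundaries, by an $n$-cochain changes $o$ by the coboundary of that cochain. By \eqref{eq:vanish}, we can thus arrange $o=0$ and extend to the $(n+1)$-skeleton. The construction ends after finitely many stages.

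For $z$ in the open simplex $\sigma$, write $g_\sigma(z)=\sum_{i=0}^kt_i(z)\xi_i(z)$ in join coordinates, where $\xi_i(z)\in S(\sigma)$ is defined when $t_i(z)>0$. The maps $J(\sigma)\to J(\tau)$ preserve the $t_i$, so these are continuous functions on $Z$ with sum $1$. The open sets $U_i=\{t_i>0\}$ cover $Z$. Let $z\in\sigma\cap U_i$. For each of the finitely many $\tau\ge\sigma$, continuity of $g_\tau$ shows that $\xi_i(z')$ is the image of $\xi_i(z)$ in $S(\tau)$ whenever $z'\in\tau$ is near $z$. So $\xi_i$ is a section of $\cS$ over $U_i$.
\end{proof}

For $c\in(\C^*)^m$, let
\[
D_c=\{t\in\C\mid 1-t+tc_j\ne0\ \text{for}\ 1\le j\le m\}.
\]
This is the plane punctured at the points $1/(1-c_j)$ with $c_j\ne1$, and it contains $0$ and $1$. Let $\Omega$ be the space of paths in $\C$ from $0$ to $1$.

\begin{lem} \label{lem:paths}
A closed subvariety $Z\subseteq(\C^*)^m$ of dimension $k\ge2$ is covered by $k+1$ open sets $U$, each admitting a continuous map $U\to\Omega$, $c\mapsto\gamma_c$, with $\gamma_c$ a path in $D_c$.
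\end{lem}

\begin{proof}
Let $\cS_c$ be the nonempty set of homotopy classes of paths from $0$ to $1$ in $D_c$. By compactness, a path or homotopy in $D_c$ lies in $D_{c'}$ for all $c'$ near $c$. Hence the families of classes which are locally represented by a single path form a sheaf $\cS$ on $Z$, with stalks $\cS_c$.

Partition $Z$ according to which of the equations $c_j=c_{j'}$ and $c_j=1$ hold. Fix $c$, and remove from $\C$ small disjoint closed discs about the punctures of $D_c$. For $c'$ near $c$ in the same stratum, each disc contains exactly one puncture of $D_{c'}$, in its interior, and there are no other punctures. So the complement of the discs includes into $D_{c'}$ as a homotopy equivalence. Thus $\cS$ is weakly constructible. Since $Z$ is affine, Lemma \ref{lem:sheaf} applies.

Let $\xi$ be a section of $\cS$ over an open set $U$. The set
\[
P=\{(c,\gamma)\in U\times\Omega\mid\gamma\ \text{lies in}\ D_c\ \text{and represents}\ \xi(c)\}
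\]
is open in $U\times\Omega$. So $P\to U$ is a Serre microfibration, meaning that homotopies of discs can be lifted over some initial time interval. Its fibers are components of path spaces of the aspherical spaces $D_c$, and so are weakly contractible. By a lemma of Weiss \cite[Lem.~2.2]{we}, a Serre microfibration with weakly contractible fibers is a Serre fibration. The set $U$ is open in a locally finite simplicial complex, so it is triangulable. Therefore $P\to U$ has a section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arr}]
Put $k=\dim_\C Z$. If $N\le1$, then $k=N(r-1)$ and $M$ has the homotopy type of a point or a circle, so Theorem \ref{thm:tori} gives the result. Assume $N\ge2$. On a suitable line in $\C^\ell$, the functions $f_1$ and $f_2$ are nonzero multiples of $z$ and $z-1$. Since $z_2/z_1$ and $(z_2-1)/(z_1-1)$ are algebraically independent, $k\ge2$.

At a general point, $\kappa$ has rank $k$. So some $k$ of the forms $\kappa^*(dc_j/c_j)$ have nonzero wedge product. These forms are
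\[
\pr_s^*(df_i/f_i)-\pr_1^*(df_i/f_i),
\]
and after division by $2\pi\sqrt{-1}$ they represent rational zero-divisors. The space $M^r$ is itself an arrangement complement. By Brieskorn's theorem \cite{br}, the algebra generated by the logarithmic forms of its hyperplanes injects into its cohomology. Hence $\zcl_r(M)\ge k$.

Now let $U$ be one of the $k+1$ sets of Lemma \ref{lem:paths}. For $x\in\kappa^{-1}(U)$, put $\gamma=\gamma_{\kappa(x)}$ and
\[
h_s(x,t)=x_1+\gamma(t)(x_s-x_1).
\]
Since $\gamma(t)\in D_{\kappa(x)}$, we have
\[
f_i(h_s(x,t))=f_i(x_1)\Bigl(1-\gamma(t)+\gamma(t)\frac{f_i(x_s)}{f_i(x_1)}\Bigr)\ne0.
\]
So $h_s$ is a homotopy in $M$ from $\pr_1$ to $\pr_s$ over $\kappa^{-1}(U)$. Thus $\tc_r(M)\le k+1$, and \eqref{eq:bounds} gives both equalities. The last assertion holds because the intersection poset determines the ring $H^*(M;\Q)$, see \cite{ot}.
\end{proof}

\end{document}
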